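\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\score}{\operatorname{score}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Lower Bounds Beyond Matrix Multiplication for\\ Bounded-Difference Min-Plus Product and RNA Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The min-plus product of two $n\times n$ bounded-difference matrices can be computed in time $n^{(3+\omega)/2+o(1)}$, and the same bound holds for RNA folding and language edit distance. The known lower bounds for these problems stop at $n^{\omega}$. We give the first evidence that their exponents are strictly larger than $\omega$.

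We reduce an \emph{arbitrary} $n\times n$ min-plus product with entries at most $W$ to a single bounded-difference product of dimension $O(nW^{2/5})$. Since $\omega\le 9/4$, a bounded-difference algorithm with exponent $\omega$ would replace the factor $W$ by $W^{0.9}$ in the $Wn^{\omega}$ bounds for min-plus product and undirected APSP, which date from the 1990s. A second reduction draws the analogous conclusion for minimum-weight clique and weighted Max-Cut from an algorithm with exponent $\omega$ for RNA folding, or for insertion-deletion distance to a fixed Dyck language. If the classical bounds are optimal for weights $W=n^{\rho}$, for any one $\rho>0$, then all these problems have exponent at least $(\omega+\rho)/(1+2\rho/5)>\omega$. For $\omega=9/4$ and $\rho=1/2$ this exceeds $2.29$.
\end{abstract}

\section{Introduction}

For two $n\times n$ matrices $A$ and $B$, the min-plus product $C=A\star B$ is given by $C_{i,j}=\min_k\{A_{i,k}+B_{k,j}\}$. Computing it is equivalent to the all-pairs shortest paths problem (APSP). A truly subcubic algorithm for polynomially bounded integers was found only recently, by Alman and Vassilevska Williams~\cite{AV26}, and its exponent is close to $3$.

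Two classes of inputs have much faster algorithms. The first consists of matrices with small entries. Alon, Galil and Margalit~\cite{AGM97} handle entries in $\{0,\dots,W\}\cup\{\infty\}$ in time $\tilde O(Wn^{\omega})$. Here $\omega\le 9/4$~\cite{OpenAI26} is the exponent of matrix multiplication, and $\tilde O$ hides subpolynomial factors. The second class is the following.

\begin{definition}
An integer matrix $X$ is \emph{$\delta$-bounded-difference} if
\[
|X_{i,j}-X_{i,j+1}|\le\delta\qquad\text{and}\qquad |X_{i,j}-X_{i+1,j}|\le\delta
\]
whenever these entries exist. We omit $\delta$ when it is a constant.
\end{definition}

Bringmann, Grandoni, Saha and Vassilevska Williams~\cite{BGSV19} multiplied such matrices in truly subcubic time, and derived the first truly subcubic algorithms for RNA folding and language edit distance. Chi, Duan and Xie~\cite{CDX22} lowered the time to $\tilde O(n^{2+\omega/3})$. Chi, Duan, Xie and Zhang~\cite{CDXZ22} reached $\tilde O(n^{(3+\omega)/2})$, which is now also achieved deterministically~\cite{JPSX26}.

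The natural goal of this line of work is time $\tilde O(n^{\omega})$. It would make correcting a string as cheap as parsing it~\cite{Val75}, and it would match the lower bounds of Abboud, Backurs and Vassilevska Williams~\cite{ABV15}. To our knowledge, no previous result speaks against it. For matrices that are bounded-difference in both directions, the only lower bound we know of comes from Boolean matrix multiplication.

\subsection{Our Result}

We show that the first class of inputs embeds into the second at a surprisingly small cost.

\begin{theorem}\label{thm:bd}
The min-plus product of two $n\times n$ matrices with entries in $\{0,\dots,W\}\cup\{\infty\}$ reduces to one min-plus product of two $2$-bounded-difference $N\times N$ matrices, where $N=O(nW^{2/5})$. The reduction is deterministic and takes $O(N^2)$ time.
\end{theorem}

A string of length $N$ cannot hold an $N\times N$ matrix, so the string problems need a separate argument. Consider an alphabet made of pairs $\sigma,\bar\sigma$ of an opening and a closing letter. A \emph{folding} of a string is a set of disjoint pairs of positions, called \emph{arcs}, such that no two arcs cross and each arc joins some $\sigma$ to a $\bar\sigma$. The \emph{score} of the string is the size of its largest folding. \emph{RNA folding} asks for the score.

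In the \emph{Dyck} version, each arc must have its opening letter on the left. The number of insertions and deletions needed to make a string $S$ well-parenthesized is then $|S|-2\score(S)$. We call this number the \emph{Dyck distance}. It is language edit distance, without substitutions, for one fixed context-free language.

\begin{theorem}\label{thm:rna}
Fix integers $k,\ell\ge1$. Finding the minimum weight of a $3k$-clique in an $n$-vertex graph with edge weights in $\{0,\dots,n^{5\ell}\}$ reduces to $O(\log n)$ instances of RNA folding, each of length $N=O(n^{k+2\ell+6})$ over $48$ letters. The reduction is deterministic and takes $\tilde O(N)$ time. The same holds with Dyck distance in place of RNA folding.
\end{theorem}

The standard algorithm for this clique problem with weights at most $W$ takes time $\tilde O(Wn^{\omega k})$~\cite{NP85,AGM97}. Since $2\omega/5\le 0.9$, reaching exponent $\omega$ would beat several classical bounds that are linear in $W$ or in $1/\epsilon$.

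\begin{corollary}\label{cor:cons}
If bounded-difference min-plus product is in time $\tilde O(N^{\omega})$, then:
\begin{enumerate}
\item min-plus product with entries at most $W$, and undirected APSP with weights in $\{1,\dots,W\}$, are in time $\tilde O(W^{0.9}n^{\omega})$;
\item $(1+\epsilon)$-approximate APSP in directed graphs with polynomially bounded nonnegative integer weights is in time $\tilde O(n^{\omega}/\epsilon^{0.9})$.
\end{enumerate}
If RNA folding or Dyck distance is in time $\tilde O(N^{\omega})$, then:
\begin{enumerate}\setcounter{enumi}{2}
\item for every $\eta>0$, Max-Cut on $\nu$ vertices with weights in $\{0,\dots,W\}$, where $W\le2^{\nu}$, is in time $O(W^{0.9}\,2^{(\omega/3+\eta)\nu})$.
\end{enumerate}
\end{corollary}

The bounds that would be improved are those of~\cite{AGM97,SZ99}, of~\cite{Zwi02} and of~\cite{Wil05}, respectively. To turn this into a lower bound, consider two hypotheses for a constant $\rho>0$.
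\begin{itemize}
\item $\mathsf{MinPlus}(\rho)$: there is no $\eta>0$ such that min-plus product with entries in $\{0,\dots,n^{\rho}\}$ is in time $O(n^{\omega+\rho-\eta})$.
\item $\mathsf{Clique}(\rho)$: there is no $\eta>0$ such that, for all large $k$, minimum-weight $3k$-clique with weights in $\{0,\dots,n^{\rho k}\}$ is in time $O(n^{(\omega+\rho-\eta)k})$.
\end{itemize}

\begin{corollary}\label{cor:lb}
Let $\rho>0$ and
\[
\tau~<~\frac{\omega+\rho}{1+2\rho/5}~=~\omega+\frac{(5-2\omega)\rho}{5+2\rho}.
\]
Under $\mathsf{MinPlus}(\rho)$, bounded-difference min-plus product is not in time $O(N^{\tau})$. Under $\mathsf{Clique}(\rho)$, neither RNA folding nor Dyck distance is in time $O(N^{\tau})$.
\end{corollary}

Two limitations should be stated. First, these hypotheses are false for large $\rho$. The case $\mathsf{MinPlus}(3-\omega)$ is the Strong APSP Hypothesis of~\cite{CVX23}, which~\cite{AV26} refutes. The nearly cubic algorithm of~\cite{AV26}, however, beats $Wn^\omega$ only when $\rho$ is close to or above $3-\omega$. We know of no algorithm that violates either hypothesis for any $\rho\le1/2$, and one arbitrarily small $\rho$ suffices for a separation from $\omega$.

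Second, we do not determine the exponent, and we do not improve the upper bound. For $\omega=9/4$ and $\rho=1/2$, the exponent lies between $55/24\approx2.292$ and $21/8=2.625$. Observation~\ref{obs:opt} shows that no reduction that encodes the input entry by entry can improve the constant $2/5$.

\subsection{Overview of our reductions}

\paragraph{The basic reduction.}
The obvious way to make a matrix bounded-difference is to stretch each entry into a block and interpolate between neighbouring blocks. Blocks of side $s$ accommodate only $O(s)$ different heights. This gives dimension $nW$, which is useless.

Stretching wastes the interior of each block. There we may add any pattern of small penalties, and the product of two blocks performs an $s\times s$ Boolean product of the patterns. We use this Boolean product to add residues modulo a number $q\approx s^{3/2}$. The height of the block stores the high digits of the entry, and the pattern stores the low digits. Together they cover a range of $s\cdot s^{3/2}=s^{5/2}$.

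A penalty of constant size cannot really forbid a wrong residue, since the heights are much larger. This does no harm. Only sums whose height is within $1$ of the minimum can be optimal, and a penalty of $2$ pushes any sum out of that window.

\paragraph{The nested reduction.}
For RNA folding, the rows, inner indices and columns become three lists of $k$-cliques. A folding must choose a clique from each list, and also one of $s$ positions in its block. Storing a height takes about $s$ letters, and we cannot afford a copy of it for each position. We therefore choose in two rounds, first the clique and then the position, so that all positions of a clique share one copy of the height. This needs a selection gadget of linear length that works in every context and can be nested.

\subsection{Related work}

Fischer~\cite{Fis26} proved an $n^{2.5-o(1)}$ lower bound, under the APSP Hypothesis, for matrices that are bounded-difference only along the inner index. That class is larger than ours, so his bound does not apply to the problem of~\cite{BGSV19,CDX22}. For convolution, Fischer, Jin and Xu~\cite{FJX26} treat the case of one monotone sequence. Hajiaghayi, Mittal and Seddighin~\cite{HMS26} reduce bounded min-plus convolution of length $n$ to bounded monotone convolution of length $O(n^{1.5})$, which is the closest analogue of Theorem~\ref{thm:bd}.

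Abboud, Backurs and Vassilevska Williams~\cite{ABV15} reduced unweighted clique detection to RNA folding and Dyck edit distance, and Chang~\cite{Cha16} lowered the RNA alphabet to four letters. We take from~\cite{ABV15} the layout with three lists, selection by long runs of separators, and comparison by longest common subsequences. Checking a sum through vertex labels is known from reductions of small-weight zero triangle to triangle detection; see~\cite{ABKZ22}. Replacing an exact-sum condition by guessed carries and a sum of squares follows Abboud, Lewi and Williams~\cite{ALW14}. What is new here is that labels and heights can occupy the same space, so that their ranges multiply.

\subsection{Structure of our paper}

Section~\ref{sec:basic} proves Theorem~\ref{thm:bd} and the optimality of its encoding. Section~\ref{sec:rna} proves Theorem~\ref{thm:rna}. Each section also proves its part of the two corollaries.

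\section{Basic reduction}\label{sec:basic}

Both reductions use the following labels. Let $m_1,m_2,m_3$ be pairwise coprime and let $q=m_1m_2m_3$. For $t=1,2,3$, let $S_t$ be the set of multiples of $m_t$ in $\mathbb Z_q$, so that $|S_t|=q/m_t$.

\begin{lemma}\label{lem:label}
For all integers $a,b$ there are $\alpha\in S_1$, $\beta\in S_2$ and $\gamma\in S_3$ with $\beta-\alpha\equiv a$ and $\gamma-\beta\equiv b\pmod q$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem, choose $\alpha$ with $\alpha\equiv0\pmod{m_1}$, $\alpha\equiv-a\pmod{m_2}$ and $\alpha\equiv-a-b\pmod{m_3}$. Put $\beta=\alpha+a$ and $\gamma=\alpha+a+b$.
\end{proof}

Let $A,B$ be the input matrices and $C=A\star B$. We may replace $\infty$ by $2W+1$ and read every output above $2W$ as $\infty$. So, after changing $W$ by a constant factor, all entries lie in $\{0,\dots,W\}$ with $W\ge 1$. Set
\[
m=\lceil W^{1/5}\rceil,\qquad (m_1,m_2,m_3)=(2m-1,\,2m,\,2m+1),\qquad h=q/2 .
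\]
Then $h\ge3m^3$ is an integer, and each $S_t$ has at most $s=2m(2m+1)$ elements.

\subsection{Handle low digits}

Write $[P]$ for the indicator of a statement $P$. Define matrices $A'$ and $B'$, indexed by $i,k,j\in[n]$ and labels $\alpha\in S_1$, $\beta\in S_2$, $\gamma\in S_3$, as follows:
\begin{align*}
A'_{(i,\alpha),(k,\beta)}&~=~\lfloor A_{i,k}/h\rfloor+2\,[A_{i,k}\not\equiv\beta-\alpha \pmod q],\\
B'_{(k,\beta),(j,\gamma)}&~=~\lfloor B_{k,j}/h\rfloor+2\,[B_{k,j}\not\equiv\gamma-\beta \pmod q].
\end{align*}
We call the second summands \emph{penalties}. Let $C'=A'\star B'$.

\begin{lemma}\label{lem:decode}
Fix $i,j$. Write $c(\alpha,\gamma)=C'_{(i,\alpha),(j,\gamma)}$ and $\mu=\min_{\alpha,\gamma}c(\alpha,\gamma)$. Let $v(\alpha,\gamma)$ be the unique integer in $[h\,c(\alpha,\gamma),\,h\,c(\alpha,\gamma)+q)$ that is congruent to $\gamma-\alpha$ modulo $q$. Then
\[
C_{i,j}~=~\min\{v(\alpha,\gamma)~:~c(\alpha,\gamma)\le\mu+1\}.
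\]
\end{lemma}
\begin{proof}
Let $\hi(k)=\lfloor A_{i,k}/h\rfloor+\lfloor B_{k,j}/h\rfloor$. Since $q=2h$,
\begin{equation}\label{eq:window}
h\cdot\hi(k)~\le~A_{i,k}+B_{k,j}~<~h\cdot\hi(k)+q .
\end{equation}
By Lemma~\ref{lem:label}, every $k$ has labels for which both penalties vanish. Hence $\mu=\min_k\hi(k)$.

Suppose $c(\alpha,\gamma)\le\mu+1$, and let $(k,\beta)$ attain this value. A term with a nonzero penalty is at least $\mu+2$, so both penalties vanish. Thus $c(\alpha,\gamma)=\hi(k)$ and $A_{i,k}+B_{k,j}\equiv\gamma-\alpha\pmod q$. By~\eqref{eq:window},
\[
v(\alpha,\gamma)~=~A_{i,k}+B_{k,j}~\ge~C_{i,j}.
\]

Conversely, let $k^*$ attain $C_{i,j}$. Applying~\eqref{eq:window} to $k^*$ and to a minimizer of $\hi$ gives $h\cdot\hi(k^*)\le C_{i,j}<h(\mu+2)$. So $\hi(k^*)\le\mu+1$. Take labels $\alpha,\beta,\gamma$ for which $k^*$ has no penalty. Then $c(\alpha,\gamma)\le\hi(k^*)\le\mu+1$. By the previous paragraph,
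\[
C_{i,j}~\le~v(\alpha,\gamma)~<~h\cdot\hi(k^*)+q~\le~C_{i,j}+q .
\]
Both $v(\alpha,\gamma)$ and $C_{i,j}$ are congruent to $\gamma-\alpha$, so they are equal.
\end{proof}

\subsection{Handle high digits}

All entries of $A'$ and $B'$ lie in $\{0,\dots,H\}$, where $H=\lfloor W/h\rfloor+2=O(m^2)$. Changing only a label changes an entry by at most $2$. It remains to smooth the jumps between different original indices.

Let $N=n(s+2H)$, and cut $[N]$ into $n$ intervals of length $s+2H$. The middle $s$ positions of each interval are its \emph{slots}. For $u\in[N]$, let $d(u)\in\{0,\dots,H\}$ be the distance from $u$ to the nearest slot of its interval.

For each $t\in\{1,2,3\}$, assign the pairs in $\{i\}\times S_t$ to the slots of the $i$-th interval, one pair per slot and each pair at least once. Let $\phi_t(u)$ be the pair assigned to the slot nearest to $u$ in its interval. Define $N\times N$ matrices by
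\begin{align*}
\hat A_{u,v}&~=~\min\{H,~A'_{\phi_1(u),\phi_2(v)}+d(u)+d(v)\},\\
\hat B_{v,w}&~=~\min\{H,~B'_{\phi_2(v),\phi_3(w)}+d(v)+d(w)\}.
\end{align*}

\begin{lemma}\label{lem:smooth}
The matrices $\hat A$ and $\hat B$ are $2$-bounded-difference. If $u$ and $w$ are slots, then $(\hat A\star\hat B)_{u,w}=C'_{\phi_1(u),\phi_3(w)}$.
\end{lemma}
\begin{proof}
We compare $\hat A_{u,v}$ with $\hat A_{u+1,v}$; the other three comparisons are symmetric.
\begin{itemize}
\item If $u$ and $u+1$ lie in different intervals, then $d(u)=d(u+1)=H$, and both entries equal $H$.
\item If both are slots of one interval, only the label changes, so the entries differ by at most $2$.
\item Otherwise they have the same nearest slot and $d$ changes by $1$, so the entries differ by at most $1$.
\end{itemize}

Now let $u,w$ be slots. The entries of $A'$ and $B'$ are at most $H$, so for every $v$,
\[
\hat A_{u,v}+\hat B_{v,w}~\ge~A'_{\phi_1(u),\phi_2(v)}+B'_{\phi_2(v),\phi_3(w)},
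\]
with equality when $v$ is a slot. Every pair $(k,\beta)$ is assigned to some slot, so the two sides have the same minimum over $v$.
\end{proof}

\subsection{Correctness and Time Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:bd}]
We have $N=O(nm^2)=O(nW^{2/5})$, and each entry of $\hat A$ and $\hat B$ takes constant time to compute. By Lemma~\ref{lem:smooth}, the product $\hat A\star\hat B$ contains all of $C'$. By Lemma~\ref{lem:decode}, each $C_{i,j}$ is then recovered in time $O(s^2)$. The total is $O(N^2)$.
\end{proof}

An $O(N^{\tau})$ algorithm for bounded-difference matrices therefore solves min-plus product with entries at most $W$ in time $O(n^{\tau}W^{2\tau/5})$. Taking $W=n^{\rho}$ gives the first part of Corollary~\ref{cor:lb}.

Undirected APSP with weights in $\{1,\dots,W\}$ reduces to $O(\log(nW))$ min-plus products whose finite entries have absolute value $O(W)$~\cite{SZ99}. Approximate APSP with polynomially bounded weights reduces to $O(\log^2 n)$ products with finite entries $O(\epsilon^{-1}\log n)$~\cite{Zwi02}. With $\tau=\omega+o(1)$, items 1 and 2 of Corollary~\ref{cor:cons} follow.

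Our reduction replaces each entry by a block that depends only on that entry. Suppose any reduction of this kind uses blocks of side $s$ and outputs bounded-difference matrices. Any two blocks of one matrix can be adjacent, so after a shift all their entries lie in $\{0,\dots,H\}$ with $H=O(s)$. The next observation then forces $s=\Omega(W^{2/5})$.

\begin{observation}\label{obs:opt}
Let $X_a,Y_b$, for $a,b\in\{0,\dots,W\}$, be $s\times s$ matrices with entries in $\{0,\dots,H\}$. Suppose that, for nonempty sets $\mathcal L$ of pairs $(a,b)$, the entrywise minimum of $X_a\star Y_b$ over $\mathcal L$ determines the minimum of $a+b$ over $\mathcal L$. Then $s^3(H+1)^2\ge(W+1)^2-1$.
\end{observation}
\begin{proof}
Take $(a,b)\ne(W,W)$, and let $\mathcal L$ consist of all pairs with a larger sum. Adding $(a,b)$ to $\mathcal L$ must change the entrywise minimum. So there are $u,v,w$ with
\[
(X_a)_{u,v}+(Y_b)_{v,w}~<~(X_{a'}\star Y_{b'})_{u,w}\qquad\text{whenever }a'+b'>a+b .
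\]
Map $(a,b)$ to $\big(u,v,w,(X_a)_{u,v},(Y_b)_{v,w}\big)$. Suppose two distinct pairs have the same image, and let $(a',b')$ be their coordinatewise maximum. Its blocks have the same two entries at $(u,v)$ and $(v,w)$, and its sum exceeds that of at least one of the two pairs. This contradicts the inequality above, so the map is injective.
\end{proof}

\section{Nested Reduction for RNA Folding}\label{sec:rna}

In this section $k$ and $\ell$ are the constants of Theorem~\ref{thm:rna}, and $O(\cdot)$ hides factors depending on them. Every statement about $\score$ holds for both the RNA and the Dyck version, with the same proof.

Take $3k$ copies of the vertex set. Give each non-edge between different copies, including a pair of copies of one vertex, the weight $\binom{3k}{2}n^{5\ell}+1$. We obtain a complete $3k$-partite graph with $n$ vertices per part and weights at most $W=O(n^{5\ell})$. Let $\OPT$ be the minimum weight of a $3k$-clique in it. This is the answer, unless it exceeds $\binom{3k}{2}n^{5\ell}$, in which case the original graph has no $3k$-clique.

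Split the parts into three groups of $k$. Let $X_t$ be the set of $k$-tuples with one vertex from each part of group $t$. Subscripts $t\in\{1,2,3\}$ are cyclic. For $x\in X_t$ and a vertex $z$ in the $r$-th part of group $t+1$, let $f_{t,r}(x,z)$ be the total weight of the edges from $x$ to $z$. When $r=1$, also add the weight of the edges inside $x$. For $y=(y_1,\dots,y_k)\in X_{t+1}$, put
\[
w_t(x,y)~=~\sum_{r=1}^k f_{t,r}(x,y_r).
\]
The clique $(x^1,x^2,x^3)\in X_1\times X_2\times X_3$ then has weight $\sum_t w_t(x^t,x^{t+1})$.

We first solve a promise problem: \emph{given an integer $T\le\OPT$, decide whether $T=\OPT$.}

Choose a set $\mathcal P$ of $3\ell$ primes in $(n,2n]$, which is possible for large $n$. Split it into three sets of $\ell$ primes, with products $m_1,m_2,m_3$. Let $q$ and $S_t$ be as in Lemma~\ref{lem:label}, and put $h=\lfloor q/(3k)\rfloor$. Then $|S_t|=O(n^{2\ell})$ and $W/h=O(n^{2\ell})$.

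Let $T_1=T$ and $T_2=T_3=0$, and write $\langle z\rangle_p\in\{0,\dots,p-1\}$ for the residue of $z$ modulo $p$. A \emph{guess} is a choice of $c_{t,p}\in\{0,\dots,k+1\}$ for every $t$ and every $p\in\mathcal P$. There are $O(1)$ guesses. Given a guess, define for $x\in X_t$, $\alpha\in S_t$, $y\in X_{t+1}$ and $\beta\in S_{t+1}$
\begin{align*}
\hi_t(x,y)&~=~\sum_{r=1}^k\lfloor f_{t,r}(x,y_r)/h\rfloor,\\
\pen_t(x,\alpha;y,\beta)&~=~3k\sum_{p\in\mathcal P}\Big(\langle\alpha-T_t\rangle_p-c_{t,p}\,p+\sum_{r=1}^k\langle f_{t,r}(x,y_r)\rangle_p+\langle-\beta\rangle_p\Big)^2 .
\end{align*}
The \emph{cost} of the guess is
\begin{equation}\label{eq:cost}
\min_{x^t\in X_t,\ \alpha_t\in S_t}~\sum_{t=1}^3\Big(\hi_t(x^t,x^{t+1})+\pen_t(x^t,\alpha_t;x^{t+1},\alpha_{t+1})\Big).
\end{equation}

\begin{lemma}\label{lem:promise}
Assume $T\le\OPT$. Then $T=\OPT$ if and only if some guess has cost at most $T/h$.
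\end{lemma}
\begin{proof}
For a clique of weight $w$, let $\hi=\sum_t\hi_t(x^t,x^{t+1})$. There are $3k$ rounded terms, so
\begin{equation}\label{eq:window2}
h\cdot\hi~\le~w~<~h\cdot(\hi+3k)~\le~h\cdot\hi+q .
\end{equation}

Suppose some clique has weight $T$. The three numbers $a_t=w_t(x^t,x^{t+1})-T_t$ sum to zero. So Lemma~\ref{lem:label} gives labels with $\alpha_{t+1}-\alpha_t\equiv a_t\pmod q$ for all three $t$. For each $t$ and $p$, the $k+2$ residues in $\pen_t$ then add up to a multiple of $p$ smaller than $(k+2)p$. For the right guess all penalties vanish, and the cost is at most $\hi\le T/h$.

Conversely, suppose some guess has cost at most $T/h$, and take a minimizer of~\eqref{eq:cost}. Its clique has weight $w\ge T$, so $\hi>T/h-3k$ by~\eqref{eq:window2}. A nonzero penalty is at least $3k$, so all penalties vanish. Hence $w_t(x^t,x^{t+1})-T_t\equiv\alpha_{t+1}-\alpha_t$ modulo every $p\in\mathcal P$. Summing over $t$ gives $w\equiv T\pmod q$. Since $T\le w<h\cdot\hi+q\le T+q$, we get $w=T$.
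\end{proof}

It remains to compute~\eqref{eq:cost} from the score of one string.

\subsection{Handle sums}

A function $F(\xi,\zeta)$ is a \emph{$(J,d,M)$-lookup sum} if
\[
F(\xi,\zeta)~=~\sum_{j=1}^J g_j(\xi,\key_j(\zeta)),
\]
where $\key_j(\zeta)\in[d]$ and each $g_j$ takes integer values in $[-M,M]$. We write $\LCS$ for the length of a longest common subsequence.

\begin{lemma}\label{lem:lcs}
For a $(J,d,M)$-lookup sum $F$ there are binary strings $U(\xi)$ and $V(\zeta)$ of length at most $2(Jd)^2M$, and a number $c$ depending only on $J,d,M$, such that $\LCS(U(\xi),V(\zeta))=c-F(\xi,\zeta)$.
\end{lemma}
\begin{proof}
Let $D=Jd$ and $\Lambda=2DM$. For $z\in\{0,\dots,2M\}^D$ put
\[
E(z)~=~0^{z_1}1^{\Lambda}0^{z_2}1^{\Lambda}\cdots1^{\Lambda}0^{z_D},
\]
which has length at most $D\Lambda$. We claim that
\[
\LCS(E(z),E(z'))~=~(D-1)\Lambda+\sum_i\min\{z_i,z'_i\}.
\]
Aligning corresponding runs attains this value. It is optimal among alignments that match zeros only within corresponding runs. Any other alignment matches a zero of run $i$ to a zero of run $i'\ne i$. It then matches at most $(D-1-|i-i'|)\Lambda$ ones and at most $\Lambda$ zeros, so its length is at most $(D-1)\Lambda$. This proves the claim.

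Index the coordinates by $(j,\kappa)\in[J]\times[d]$. Let $z_{j,\kappa}=M-g_j(\xi,\kappa)$ and $z'_{j,\kappa}=2M\,[\key_j(\zeta)=\kappa]$. The sum of minima equals $JM-F(\xi,\zeta)$. So we can take $U(\xi)=E(z)$ and $V(\zeta)=E(z')$.
\end{proof}

The function $\hi_t$ is a $(k,n,O(n^{2\ell}))$-lookup sum with keys $y_1,\dots,y_k$. Let $U_t(x)$ and $V_t(y)$ be its strings. They have length $O(n^{2\ell+2})$.

For $\pen_t$, take $\xi=(x,\alpha)$ and $\zeta=(y,\beta)$. Each summand inside a square has absolute value $O(n)$. It depends on $\zeta$ through at most one of $y_1,\dots,y_k,\langle-\beta\rangle_p$, and each of these takes at most $2n$ values. Expanding the squares shows that $\pen_t$ is an $(O(1),4n^2,O(n^2))$-lookup sum. Let $u_t(x,\alpha)$ and $v_t(y,\beta)$ be its strings. They have length $O(n^6)$.

Each of these six functions gets two letter pairs of its own, one for each bit. Of its two strings, one belongs to group $t$ and the other to group $t+1$. We write the string of the group with the smaller number in opening letters. We reverse the other and write it in closing letters. From now on $U_t,V_t,u_t,v_t$ denote the rewritten strings. Non-crossing sets of arcs between the two strings of a function correspond exactly to common subsequences of the original binary strings.

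\subsection{Handle choices}

Let $G_1,\dots,G_m$ be strings of length at most $L$, and let $a,\bar a,b,\bar b$ be new letters. Define
\[
\Sel(G_1,\dots,G_m)~=~a^{(m-1)L}~G_1~b^{L}\bar a^{L}~G_2~b^{L}\bar a^{L}\cdots b^{L}\bar a^{L}~G_m~\bar b^{(m-1)L}.
\]
Its length is at most $5mL$. We call the strings $G_r$ \emph{items} and the $m-1$ copies of $b^L\bar a^L$ \emph{separators}.

\begin{lemma}\label{lem:sel}
Suppose all items have the same score $c$. For any strings $\Phi,\Psi$ that do not contain the four new letters,
\[
\score\big(\Phi\,\Sel(G_1,\dots,G_m)\,\Psi\big)~=~(m-1)(L+c)+\max_r\score(\Phi\,G_r\,\Psi).
\]
\end{lemma}
\begin{proof}
For the lower bound, fix $r$. Match the letters $\bar a$ of the separators before $G_r$ to the initial run, in nested fashion. Likewise, match the letters $b$ of the separators after $G_r$ to the final run. Fold every other item optimally on its own. Each of these arcs lies either between $\Phi$ and $G_r$ or between $G_r$ and $\Psi$. So an optimal folding of $\Phi G_r\Psi$ can be added without crossings.

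For the upper bound, take any folding. Call a separator \emph{left} if one of its letters $\bar a$ is matched, \emph{right} if one of its letters $b$ is matched, and \emph{idle} otherwise. A matched $b$ cannot precede a matched $\bar a$, because their arcs would cross. Hence no separator is both left and right, and all left separators precede all right ones. If $e$ separators are idle, at most $(m-1-e)L$ arcs use the new letters.

The separators that are not idle cut the list of items into $m-e$ segments. Keep one item from each segment, and delete all arcs that touch the other $e$ items. This removes at most $eL$ arcs. Let $G_r$ be the kept item that lies after all left separators and before all right ones.

We claim that a remaining arc with an endpoint in a kept item $G_i$, $i\ne r$, lies inside $G_i$. By symmetry, assume $i<r$. The segment of $G_i$ is followed by a left separator, and an arc from the initial run to that separator encloses $G_i$. So the other endpoint lies in a kept item $G_{i'}$ with $i'\le i$. The same argument applied to $G_{i'}$ gives $i\le i'$. This proves the claim.

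The folding therefore has size at most
\[
(m-1-e)L+eL+(m-e-1)c+\score(\Phi G_r\Psi)~\le~(m-1)(L+c)+\score(\Phi G_r\Psi).\qedhere
\]
\end{proof}

We use this gadget on two levels. For $x\in X_t$ define
\[
G_t(x)~=~V_{t-1}(x)~\Sel\big(v_{t-1}(x,\alpha)\,u_t(x,\alpha)~:~\alpha\in S_t\big)~U_t(x).
\]
The final string is
\[
R~=~\Sel\big(G_1(x):x\in X_1\big)~\Sel\big(G_2(x):x\in X_2\big)~\Sel\big(G_3(x):x\in X_3\big).
\]
For each $t$, all inner gadgets of group $t$ use the same length bound and the same four new letters. The outer gadget of group $t$ uses four further letters. Together with the $24$ letters of the six functions, this makes $48$ letters.

\begin{lemma}\label{lem:string}
The string $R$ has length $O(n^{k+2\ell+6})$. Its score is $c^*$ minus the cost of the guess, where $c^*$ is a number computed from the size parameters of the gadgets.
\end{lemma}
\begin{proof}
An inner gadget has $O(n^{2\ell})$ items of length $O(n^6)$. So $|G_t(x)|=O(n^{2\ell+6})$, and the bound on $|R|$ follows from $|X_t|=n^k$.

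No two letters of $V_{t-1}(x)\,v_{t-1}(x,\alpha)\,u_t(x,\alpha)\,U_t(x)$ can be matched, because the four strings have different letter pairs and each is entirely opening or entirely closing. In particular, every inner item has score $0$. By Lemma~\ref{lem:sel}, the score of $G_t(x)$ does not depend on $x$.

We may therefore apply Lemma~\ref{lem:sel} to the three outer gadgets in turn. Only one inner gadget of each group remains, so its new letters occur nowhere else, and we can apply the lemma three more times. Up to a known additive term, $\score(R)$ is the maximum, over all $x^t\in X_t$ and $\alpha_t\in S_t$, of the score of
\[
\underbrace{V_3\,v_3\,u_1\,U_1}_{\text{at }(x^1,\alpha_1)}~~
\underbrace{V_1\,v_1\,u_2\,U_2}_{\text{at }(x^2,\alpha_2)}~~
\underbrace{V_2\,v_2\,u_3\,U_3}_{\text{at }(x^3,\alpha_3)} .
\]
Here an arc can only join $U_t$ to $V_t$, or $u_t$ to $v_t$. These six pairs of substrings are nested or disjoint, so arcs of different pairs never cross. The score is thus the sum of six $\LCS$ values. By Lemma~\ref{lem:lcs}, it equals a known number minus the sum in~\eqref{eq:cost}.
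\end{proof}

\subsection{Correctness and Time Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:rna}]
By Lemmas~\ref{lem:promise} and~\ref{lem:string}, the promise problem is decided by the scores of $O(1)$ strings of length $N=O(n^{k+2\ell+6})$. Each string is written down in time $\tilde O(N)$, since each run length takes $O(1)$ arithmetic operations to compute.

We remove the promise by scaling. Let $\OPT_j$ be the optimum after every edge weight $w$ is replaced by $\lfloor w/2^j\rfloor$. Then $\OPT_j=0$ once $2^j>W$, and
\[
2\,\OPT_{j+1}~\le~\OPT_j~\le~2\,\OPT_{j+1}+\binom{3k}{2}.
\]
Given $\OPT_{j+1}$, try $T=2\,\OPT_{j+1},\,2\,\OPT_{j+1}+1,\dots$ until the answer is yes. The promise holds in every test, and $O(1)$ tests find $\OPT_j$. After $O(\log n)$ rounds we have $\OPT_0=\OPT$.
\end{proof}

Suppose the score can be computed in time $O(N^{\tau})$, where necessarily $\tau\ge1$. For weights at most $W=n^{O(1)}$, take the least $\ell\ge1$ with $n^{5\ell}\ge W$. Theorem~\ref{thm:rna} solves minimum-weight $3k$-clique in time
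\begin{equation}\label{eq:final}
\tilde O\big((n^{k+8}\,W^{2/5})^{\tau}\big).
\end{equation}
For $W=n^{\rho k}$ the exponent of $n$ is $\tau(1+2\rho/5)k+8\tau$. If $\tau(1+2\rho/5)<\omega+\rho$, this violates $\mathsf{Clique}(\rho)$, which completes the proof of Corollary~\ref{cor:lb}.

For Max-Cut we follow~\cite{Wil05}. Split the $\nu$ vertices into $3k$ sets of nearly equal size, and create a node for each two-colouring of each set. Join all nodes that come from different sets. Charge each original edge to one pair of sets that covers its endpoints. Weight each new edge by the total weight of the edges charged to its pair that it leaves uncut. Minimum-weight $3k$-cliques then correspond to maximum cuts. The new graph has $n=O(2^{\nu/(3k)})$ nodes and weights at most $\nu^2W$. Using~\eqref{eq:final} with $\tau=\omega+o(1)$ and $k$ large proves item 3 of Corollary~\ref{cor:cons}.

\end{document}
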